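# Almost Everywhere Convergence of Conditional Mean Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract:** The operator formulae for the conditional mean embedding (CME) converge in mean square, but they are applied at individual points. We study when they converge almost everywhere. For the Gaussian kernel, the finite-rank formula diverges almost everywhere for a generic joint law, contrary to an assertion in the literature. On the other hand, every $c_0$-universal kernel has a deterministic sequence of regularisation levels along which the centred and uncentred formulae converge almost everywhere for every joint law with a finite second moment. This makes the usual empirical CME strongly pointwise consistent for all such laws. For the Gaussian kernel on a cube we find the exact threshold: a sequence with $\lambda_{j+1}\le\lambda_j^2$ works for all laws if and only if boundedly many of the $1/\lambda_j$ lie between consecutive iterated exponentials.

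**Keywords:** conditional mean embedding, kernel ridge regression, pointwise consistency, orthogonal series.

**2010 Mathematics Subject Classification:** 46E22, 42C10, 62G08.

## 1 Introduction

Let $X$ and $Y$ be random variables, and let $\varphi$ and $\psi$ be the feature maps of reproducing kernel Hilbert spaces (RKHSs) $\mathcal H$ and $\mathcal G$ on their state spaces. The *conditional mean embedding* is $\mu_{Y|X=x}=\mathbb E[\psi(Y)\mid X=x]\in\mathcal G$. It is useful because it can be recovered from kernel means and covariance operators (Fukumizu et al., 2004; Song et al., 2009). Klebanov, Schuster and Sullivan (2020), henceforth KSS, gave this procedure a rigorous basis. In general the inverse of the covariance operator $C_X$ must be approximated, either by truncation to rank $n$,

$$\mu^{(n)}(x)=\mu_Y+\big(C_X^{(n)\dagger}C_{XY}^{(n)}\big)^*(\varphi(x)-\mu_X),\tag{1.1}$$

or by Tikhonov regularisation,

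$$\mu^{[\lambda]}(x)=\mu_Y+C_{YX}(C_X+\lambda)^{-1}(\varphi(x)-\mu_X).\tag{1.2}$$

For characteristic kernels both converge to the CME in mean square. Since one conditions on a single observed $x$, one would also like convergence for almost every $x$.

Theorem 4.4 of KSS asserts this for (1.1), while their uncentred analogue, Theorem 5.4, gives only mean-square convergence. The assertion rests on their Lemma A.11, according to which $\mu^{(n)}(X)$ is a martingale. The proof of that lemma uses $\mathbb E[Z_{n+1}\mid Z_1,\dots,Z_n]=0$ for the Karhunen–Loève coefficients of $\varphi(X)$, which are only known to be uncorrelated. The mean-square statements are unaffected. We show that the almost everywhere statement is false, and we replace it by the following results. Each holds for both centred and uncentred operators.

1. For an arbitrary kernel, (1.1) converges almost everywhere along a subsequence that depends only on the kernel and the law of $X$. The assumption of KSS is necessary and sufficient for the limit to be the CME (Theorem 4.1).
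2. For a $c_0$-universal kernel, the dependence on the law can be removed. There is a fixed sequence $\lambda_j\to0$ along which (1.2) converges almost everywhere for every joint law. So does (1.1), if one keeps the eigenvalues above $\lambda_j$ (Theorem 5.1). This is our main positive result.
3. For the Gaussian kernel, no fixed sequence of *ranks* works (Theorem 6.1). Among sequences with $\lambda_{j+1}\le\lambda_j^2$, we identify exactly those that work (Theorem 6.2).
4. With a suitable deterministic regularisation parameter, the empirical CME converges almost surely at almost every point, for every joint law. For the Gaussian kernel this fails for every power $J^{-a}$ of the sample size $J$ (Theorem B.1).

**Remark 1.1.** Klebanov, Sprungk and Sullivan (2021) interpret (1.1) and (1.2) as affine least-squares approximations. Park and Muandet (2020) prove universal consistency of the empirical CME in mean square. The interpolation-norm bounds of Fischer and Steinwart (2020), Li et al. (2022) and Meunier et al. (2024) control the supremum norm only under source and embedding conditions. Dommel and Lakshmanan (2025) obtain uniform convergence of Gaussian kernel ridge regression for smooth targets and densities bounded above and below. Distribution-free pointwise consistency is classical for local averaging estimators (Györfi et al., 2002, Chapter 25). We know of no earlier result of that kind for (1.2).

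**Remark 1.2.** Theorem 4.1 is a vector-valued form of the subsequence theorem for orthogonal series of Marcinkiewicz (1936) and Menshov (1936). Theorem 5.1 makes this principle uniform in the measure, using a double conditioning in the manner of Rota (1962). Divergent orthogonal series go back to Menshov (1923). Our counterexamples also use the fact that smooth kernels act like polynomials on small clusters, known as the flat limit (Driscoll and Fornberg, 2002; Barthelmé and Usevich, 2021).

Sections 2 and 3 fix the notation and assumptions. Sections 4, 5 and 6 treat arbitrary, universal and Gaussian kernels in turn, and Section 7 lists what remains open. Appendix A proves the technical lemmas and Appendix B deals with sampled data.

## 2 Setup and Notation

**Assumption 2.1.**

(a) $X$ takes values in a measurable space $\mathcal X$, and $Y$ in a Borel space $\mathcal Y$.

(b) $k$ and $\ell$ are kernels on $\mathcal X$ and $\mathcal Y$, with separable RKHSs $\mathcal H,\mathcal G$ and measurable canonical feature maps $\varphi,\psi$.

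(c) $\mathbb E[k(X,X)+\ell(Y,Y)]<\infty$.

Write $\pi=\mathbb P_X$ and $f(x)=\mu_{Y|X=x}$, so that $f\in L^2(\pi;\mathcal G)$. "Almost everywhere" refers to $\pi$, and $\|\cdot\|_2$ is the norm of $L^2(\pi)$ or $L^2(\pi;\mathcal G)$. Bounded operators on $L^2(\pi)$ act coordinatewise on $L^2(\pi;\mathcal G)$, with the same norm.

Let $\mu_X,\mu_Y$ be the means of $\varphi(X),\psi(Y)$, and let $C_X$ and $C_{XY}=C_{YX}^*$ be their covariance and cross-covariance operators. Given an orthonormal basis $(h_n)$ of $\mathcal H$, let $P_n$ project onto $\mathcal H^{(n)}=\operatorname{span}\{h_1,\dots,h_n\}$. In (1.1) we set $C_X^{(n)}=P_nC_XP_n$ and $C_{XY}^{(n)}=P_nC_{XY}$, and $\dagger$ denotes the Moore–Penrose inverse.

Formulae (1.1) and (1.2) are the *centred variant*. The *uncentred variant* omits $\mu_X$ and $\mu_Y$ and uses $C_X^u=\mathbb E[\varphi(X)\otimes\varphi(X)]$ and $C^u_{XY}=\mathbb E[\varphi(X)\otimes\psi(Y)]$. The normal equations give two standard descriptions.

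- We have $\mu^{(n)}=\Pi_nf$. Here $\Pi_n$ is the orthogonal projection in $L^2(\pi)$ onto $\mathbb R+\mathcal H^{(n)}$ in the centred variant, and onto $\mathcal H^{(n)}$ in the uncentred one. Let $\Pi$ be the strong limit of $\Pi_n$.
- For $v\in\mathcal G$, the function $\langle v,\mu^{[\lambda]}\rangle$ equals $b+g$, where $b\in\mathbb R$ and $g\in\mathcal H$ minimise
$$\mathbb E\big[(v(Y)-b-g(X))^2\big]+\lambda\|g\|_{\mathcal H}^2.\tag{2.1}$$
In the uncentred variant $b$ is fixed at $0$.

Outside Section 4, $h_1,h_2,\dots$ are eigenvectors of $C_X$ (respectively $C_X^u$), with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. For $\sigma_i>0$ put $e_i=\sigma_i^{-1/2}(h_i-\mathbb Eh_i(X))$ (respectively $e_i=\sigma_i^{-1/2}h_i$). These functions are orthonormal in $L^2(\pi)$. With $f_i=\int fe_i\,d\pi$ and $\bar\mu=\mu_Y$ (respectively $0$),

$$\mu^{(n)}=\bar\mu+\sum_{i\le n}f_ie_i,\qquad \mu^{[\lambda]}=\bar\mu+\sum_i\frac{\sigma_i}{\sigma_i+\lambda}f_ie_i.\tag{2.2}$$

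We write $n(\lambda)=\#\{i:\sigma_i>\lambda\}$.

The uncentred Tikhonov formula is $S_\lambda f$, where

$$S_\lambda f(x)=\mathbb E[r_{\lambda,x}(X)f(X)],\qquad r_{\lambda,x}=(C_X^u+\lambda)^{-1}\varphi(x)\in\mathcal H.$$

On $L^2(\pi)$ we have $0\le S_\lambda\le I$, and by the spectral theorem

$$\|(I-S_\lambda)h\|_2\le\sqrt\lambda\,\|h\|_{\mathcal H}\qquad(h\in\mathcal H).\tag{2.3}$$

## 3 The Assumptions on Kernels and Schedules

The assumptions called B\* (centred) and A\* (uncentred) by KSS require every coordinate of $f$ to lie in the $L^2$-closure of $\mathbb R+\mathcal H$ and of $\mathcal H$, respectively. In our notation each of them reads as follows.

**Assumption M.** $\Pi f=f$.

The next assumption concerns the kernel alone. It implies Assumption M for every law.

**Assumption U.** $\mathcal X$ is locally compact, separable and metrisable. The kernel $k$ is continuous, $k(x,x)\le1$, and $\mathcal H$ is a dense subspace of $C_0(\mathcal X)$.

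Such kernels are called $c_0$-universal. They include the Gaussian, Laplace and Matérn kernels on $\mathbb R^d$ and on its compact subsets (Sriperumbudur et al., 2011).

A *schedule* is a set $\Lambda=\{\lambda_1>\lambda_2>\cdots\}\subset(0,1]$ with $\lambda_j\to0$. It is *separated* if $\lambda_{j+1}\le\lambda_j^2$ for all $j$. Define iterated exponentials and blocks by

$$\theta_0=1,\qquad\theta_{p+1}=e^{\theta_p},\qquad I_p=(1/\theta_{p+1},\,1/\theta_p].$$

We call $\Lambda$ *thin* if $\sup_p\#(\Lambda\cap I_p)<\infty$. We call it *thick* if it contains a separated schedule that is not thin. A separated schedule is therefore either thin or thick.

Any schedule with $\lambda_{j+1}\ge\lambda_j^A$ for some $A$ and all large $j$ is thick. Indeed, it has a separated subsequence along which consecutive values of $\log(1/\lambda)$ have ratio at most $2A$, whereas $\theta_p/\theta_{p-1}\to\infty$.

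## 4 Theory for Arbitrary Kernels

The truncations are not martingales, but a subsequence of them stays close to one.

**Theorem 4.1 (CME along a subsequence).** *Fix a variant, $k$, $\pi$ and an orthonormal basis of $\mathcal H$. There are integers $n_0<n_1<\cdots$ such that, for all $Y$ and $\ell$ satisfying Assumption 2.1,*

$$\mu^{(n_j)}\to\Pi f\ \text{ a.e.},\qquad\Big\|\sup_j\|\mu^{(n_j)}\|_{\mathcal G}\Big\|_2\le5\|f\|_2.$$

*The limit is the CME if and only if Assumption M holds.*

**Proof.** Let $E_m$ be the conditional expectations for an increasing sequence of finite $\sigma$-algebras generating $\sigma(h_1,h_2,\dots)$. Then $E_m\Pi\to\Pi$ strongly, and $E_m$ and $\Pi_n$ have finite rank. Starting from $n_0=1$, we can thus choose increasing $m_j$ and $n_j$ alternately so that

$$\|(I-E_{m_j})\Pi_{n_{j-1}}\|\le2^{-j},\qquad\|E_{m_j}(\Pi-\Pi_{n_j})\|\le2^{-j}.$$

Now

$$E_{m_j}\Pi f-\Pi_{n_{j-1}}f=-(I-E_{m_j})\Pi_{n_{j-1}}f+E_{m_j}(\Pi_{n_j}-\Pi_{n_{j-1}})f+E_{m_j}(\Pi-\Pi_{n_j})f.$$

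The increments $(\Pi_{n_j}-\Pi_{n_{j-1}})f$ are orthogonal, so

$$\sum_j\|E_{m_j}\Pi f-\Pi_{n_{j-1}}f\|_2^2\le9\|f\|_2^2.$$

The claims follow from Doob's inequality and the convergence theorem for the $\mathcal G$-valued martingale $E_{m_j}\Pi f$. ∎

## 5 Theory for Universal Kernels

The ranks in Theorem 4.1 depend on $\pi$, and Theorem 6.1 will show that they must. Regularisation levels can be chosen independently of $\pi$.

**Theorem 5.1 (Distribution-free CME).** *Under Assumption U there are numbers $\rho_j>0$, depending only on $k$ and satisfying $\rho_{j+1}\le\rho_j/2$, with the following property. Let $\Lambda$ be a schedule with*

$$\sup_j\#\big(\Lambda\cap[\rho_{j+1},\rho_j]\big)<\infty.$$

*Then, for every joint law and every $\ell$ satisfying Assumption 2.1, in both variants and for a.e. $x$,*

$$\mu^{[\lambda]}(x)\to\mu_{Y|X=x}\quad\text{and}\quad\mu^{(n(\lambda))}(x)\to\mu_{Y|X=x}\qquad\text{as }\lambda\to0\text{ in }\Lambda.$$

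**Proof.** *Step 1: choice of the thresholds.* Let $\overline{\mathcal X}$ be the one-point compactification with a compatible metric, and let compact sets $K_j$ increase to $\mathcal X$. If $\mathcal X$ is compact, take $\overline{\mathcal X}=K_j=\mathcal X$. Fix $\rho_0\in(0,1]$ and suppose that $\rho_{j-1}$ has been chosen.

Let $\mathcal R_j$ be the family of all $r_{\lambda,x}$ with $x\in K_j$, $\lambda\in[\rho_{j-1},1]$ and *any* law $\pi$. Its members are bounded by $1/\rho_{j-1}$, and by Lemma A.2 it is relatively compact in $C_0(\mathcal X)$. Choose a compact $K'_j\supseteq K_j\cup K'_{j-1}$ (with $K_0'=\emptyset$) outside which all its members are bounded by $2^{-j}$. Then choose a finite continuous partition of unity $(\chi_{j,i})_i$ on $\overline{\mathcal X}$ whose supports are so small that:

- each has diameter at most $1/j$;
- on each, every member of $\mathcal R_j$ oscillates by at most $2^{-j}$;
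- none contains both $\infty$ and a point of $K_j'$.

A *cell* of level $j$ is a tuple $a=(a_1,\dots,a_j)$, with associated function $\chi_a=\chi_{1,a_1}\cdots\chi_{j,a_j}$. It is *inner* if $\infty\notin\operatorname{supp}\chi_{j,a_j}$. Let $N_j$ be the number of cells of level $j$, and put

$$M_j=2^j/\rho_{j-1},\qquad\tau_j=2^{-j}/(N_jM_j).$$

For each inner cell choose $h_a\in\mathcal H$ with $\|\chi_a-h_a\|_\infty\le\tau_j$. Finally take any $\rho_j\le\rho_{j-1}/2$ with $\sqrt{\rho_j}\,\|h_a\|_{\mathcal H}\le\tau_j$ for all these cells. By (2.3), for every $\pi$ and every inner cell of level $j$,

$$\|(I-S_\lambda)\chi_a\|_2\le2\tau_j\qquad(\lambda\le\rho_j).\tag{5.1}$$

Up to finitely many points, $\Lambda$ is covered by finitely many sequences with $\lambda_j\in[\rho_{j+1},\rho_j]$. It suffices to treat one such sequence. Note that $\lambda_{j+2}\le\lambda_j/2$, so by Lemma A.1 it also suffices to treat the Tikhonov formulae.

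*Step 2: a martingale.* Let $f$ be any element of $L^2(\pi;\mathcal G)$ with $\|f\|_2=1$. Take random indices $\xi_1,\xi_2,\dots$ that are conditionally independent given $X$, with $\mathbb P(\xi_j=i\mid X)=\chi_{j,i}(X)$. Put

$$F=f(X),\qquad F_j=\mathbb E[F\mid\xi_1,\dots,\xi_j],\qquad F^*=\sup_j\|F_j\|_{\mathcal G}.$$

The indices determine $X$ almost surely, since the supports shrink. Hence $F_j\to F$ almost surely, and $\mathbb E(F^*)^2\le4$.

Let $B_j$ be the event that $(\xi_1,\dots,\xi_j)$ is not inner or $\|F_j\|_{\mathcal G}>M_j$. Up to a null set,

$$B_j\subseteq D_j:=\{F^*>M_j\}\cup\{X\notin K_j'\},$$

and the events $D_j$ decrease to a null set. Define $g_j=\mathbb E[F_j1_{B_j^c}\mid X=\cdot\,]$. By conditional dominated convergence $g_j\to f$ a.e., and $\sup_j\|g_j\|_{\mathcal G}\le\mathbb E[F^*\mid X=\cdot\,]$. Moreover $g_j=\sum c_a\chi_a$, where the sum runs over inner cells and $\|c_a\|_{\mathcal G}\le M_j$. So (5.1) gives

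$$\|(I-S_{\lambda_j})g_j\|_2\le2^{1-j}.\tag{5.2}$$

*Step 3: the uncentred variant.* Write $F-F_j1_{B_j^c}=Z_j+Z_j'$, where

$$Z_j=(F_{j+2}-F_j)+F_j1_{B_j\setminus D_{j+2}},\qquad Z_j'=(F-F_{j+2})+F_j1_{B_j\cap D_{j+2}}.$$

Martingale differences are orthogonal, and each outcome lies in at most two of the sets $D_j\setminus D_{j+2}$. Therefore $\sum_j\mathbb E\|Z_j\|_{\mathcal G}^2\le20$.

For $x\in K_j$, the function $r=r_{\lambda_j,x}$ belongs to $\mathcal R_{j+2}$. The oscillation bound gives

$$\big\|\mathbb E[r(X)(F-F_{j+2})]\big\|_{\mathcal G}=\big\|\mathbb E\big[(r(X)-\mathbb E[r(X)\mid\xi_1,\dots,\xi_{j+2}])F\big]\big\|_{\mathcal G}\le2^{-j-2}.$$

Also,

$$\big\|\mathbb E[r(X)F_j1_{B_j\cap D_{j+2}}]\big\|_{\mathcal G}\le\frac{\mathbb E(F^*)^2}{\rho_{j+1}M_{j+2}}+2^{-j-2}\,\mathbb EF^*\le6\cdot2^{-j-2}.$$

Insert these estimates and (5.2) into the identity

$$S_{\lambda_j}f-g_j=-(I-S_{\lambda_j})g_j+S_{\lambda_j}\mathbb E[Z_j\mid X=\cdot\,]+\mathbb E[r_{\lambda_j,\cdot}(X)Z_j'].$$

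It follows that $\sum_j\|1_{K_j}(S_{\lambda_j}f-g_j)\|_2^2$ is bounded by an absolute constant. Hence $S_{\lambda_j}f\to f$ a.e. By homogeneity we also have, for all $f$ and with $C$ absolute,

$$\Big\|\sup_j1_{K_j}\|S_{\lambda_j}f\|_{\mathcal G}\Big\|_2\le C\|f\|_2.\tag{5.3}$$

*Step 4: the centred variant.* Minimising (2.1) first in $g$ and then in $b$ gives $\mu^{[\lambda_j]}=S_{\lambda_j}f+b_ju_j$, where

$$u_j=(I-S_{\lambda_j})1,\qquad q_j=\int u_j\,d\pi,\qquad b_j=q_j^{-1}\int fu_j\,d\pi.$$

We show that $b_ju_j\to0$ a.e. The eigenfunctions $e_n$ of the uncentred variant form a basis of $L^2(\pi)$, because $\mathcal H$ is dense. Put $c_n=\int e_n\,d\pi$ and $w_{jn}=\lambda_j/(\sigma_n+\lambda_j)$. Then $\sum c_n^2=1$ and

$$q_j=\sum_nw_{jn}c_n^2=\|u_j\|_2^2+\lambda_j\|S_{\lambda_j}1\|_{\mathcal H}^2.$$

In particular $q_j$ is positive and decreases to $0$.

For $j\ge i$ we have $u_j=(I-S_{\lambda_j})u_i+(I-S_{\lambda_j})S_{\lambda_i}1$. By (5.3), (2.3) and $\sum_{j\ge i}\lambda_j\le4\lambda_i$,

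$$\Big\|\sup_{j\ge i}1_{K_j}|u_j|\Big\|_2^2\le C'q_i.$$

Consider $\Phi(n)=\|f_n\|_{\mathcal G}/|c_n|$ as a function on the probability space with masses $c_n^2$. Its $L^2$ norm is at most $\|f\|_2$. Let $\overline\Phi(s)$ be the average of its decreasing rearrangement over $[0,s]$. Since $0\le w_{jn}\le1$,

$$\|b_j\|_{\mathcal G}\le q_j^{-1}\sum_nw_{jn}c_n^2\Phi(n)\le\overline\Phi(q_j).$$

Group the indices into the finite sets $\mathcal J_m=\{j:2^{-m-1}<q_j\le2^{-m}\}$. By Hardy's inequality,

$$\sum_{m\ge0}\Big\|\max_{j\in\mathcal J_m}1_{K_j}\|b_ju_j\|_{\mathcal G}\Big\|_2^2\le C'\sum_{m\ge0}2^{-m}\overline\Phi(2^{-m-1})^2\le4C'\int_0^1\overline\Phi^2\le16C'\|f\|_2^2.$$

Thus $b_ju_j\to0$ a.e. ∎

On a cube the thresholds can be made explicit.

**Corollary 5.2.** *Let $\mathcal X=[-1,1]^d$. The conclusion of Theorem 5.1 holds*

*(a) for every separated schedule, if $k$ is a Matérn kernel;*

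*(b) for every thin schedule, if $k(x,x')=e^{-|x-x'|^2/2}$.*

**Proof.** Constants $C$ depend only on $k$ and $d$. In both cases $\varphi$ is Hölder continuous, and members of $\mathcal R_j$ have $\mathcal H$-norm at most $1/\rho_{j-1}$. In Step 1 we may therefore use tensor products of hat functions on a grid of mesh about $(2^j/\rho_{j-1})^{-C}$. With $Q_j=\prod_{i\le j}(2^i/\rho_{i-1})$, the numbers $N_j$ and $1/\tau_j$ and the Lipschitz constants of the $\chi_a$ are at most $Q_j^C$.

Extend $\chi_a$ to a Lipschitz function supported in $[-2,2]^d$, and convolve it with a rescaled band-limited Schwartz function of integral $1$. This gives $h_a$ with bounded $L^2(\mathbb R^d)$ norm and Fourier support in a ball of radius $Q_j^C$. The Fourier expressions for the two RKHS norms show that Step 1 allows any $\rho_j\le Q_j^{-C}$ in case (a), and any $\rho_j\le\exp(-Q_j^C)$ in case (b).

In case (a) take $\rho_j=2^{-A^j}$ with $A$ large; this is allowed because $\log_2Q_j\le4A^{j-1}$. In case (b) take $\rho_j=1/\theta_{p_0+2j}$ with $p_0$ large; this is allowed because $\log Q_j=O(\log^2\theta_{p_0+2j-2})$. In each case the stated schedules have boundedly many points in each $[\rho_{j+1},\rho_j]$. ∎

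## 6 Theory for the Gaussian Kernel

We now show that Corollary 5.2(b) is sharp. Let $\mathcal X=[-1,1]$ with $k(x,x')=e^{-(x-x')^2/2}$, and let $\mathcal Y=\{0,1\}$ with $\ell(y,y')=1_{\{y=y'\}}$. The joint laws form a compact metrisable space under weak convergence. A property is *generic* if it holds on a countable intersection of dense open sets. By Baire's theorem such an intersection is dense.

**Theorem 6.1 (Generic divergence).** *Fix either variant.*

*(a) Let $\mathcal N\subseteq\mathbb N$ be infinite. For a generic joint law, $\sup_{n\in\mathcal N}\|\mu^{(n)}(x)\|_{\mathcal G}=\infty$ for a.e. $x$.*

*(b) Let $\Lambda$ be a thick schedule. For a generic joint law, $\sup_{\lambda\in\Lambda}\|\mu^{[\lambda]}(x)\|_{\mathcal G}=\infty$ for a.e. $x$.*

**Proof.** Let $\eta^{(n)}$ and $\eta^{[\lambda]}$ be the coordinates at $y=1$ of the two formulae. Kernel means and covariance operators are integrals of continuous Hilbert-valued functions, so they depend norm-continuously on the law. Hence $\sigma_q$ and $\eta^{[\lambda]}\in C[-1,1]$ depend continuously on the law. The probability $\pi(\max_{i\le N}|\eta^{[\lambda_i]}|>r)$ is then lower semicontinuous.

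Fix $r\in\mathbb N$. In each part we define an open set $U_r$ and show that its closure contains every simple law $P_0$, in the sense of Appendix A. Simple laws are dense, so $U_r$ will be dense. Given $P_0$, take $\delta$ as in Appendix A and apply Lemma A.3 with $R=(r+3)/\delta$. Let $P_\varepsilon$ be the laws (A.1), which tend to $P_0$. If $\lambda_1,\dots,\lambda_N$ satisfy (A.2), then Lemma A.4 shows that eventually, under $P_\varepsilon$,

$$\pi\Big(\max_{i\le N}|\eta^{[\lambda_i]}|>r+1\Big)>1-1/r.\tag{6.1}$$

(b) Let $U_r$ consist of the laws satisfying (6.1) for some finite subset of $\Lambda$. This set is open, and divergence holds on $\bigcap_rU_r$. It remains to arrange (A.2) with all $\lambda_i\in\Lambda$.

For each $D$, some block $I_p$ with $p\ge1$ contains $D+5N$ points of a separated subset of $\Lambda$. Discard the $D$ largest and keep every fifth of the rest. This gives $\lambda_i=e^{-L_i}$, $1\le i\le N$, with

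$$L_{i+1}\ge32L_i,\qquad L_1\ge2^D\theta_{p-1}\ge2^D\log L_N.$$

Let $D\to\infty$ and define $\varepsilon$ by $\log(1/\varepsilon)=(L_1\log L_N)^{1/2}$. Then

$$\log L_N=o(\log(1/\varepsilon)),\qquad\log(1/\varepsilon)=o(L_1).\tag{6.2}$$

For $i\ge1$ let $m_i$ be the least power of $3$ with $m_i\log m_i\ge2L_i$. Eventually $m_i\log m_i\le7L_i$, the $m_i$ increase strictly, and $\log m_N=o(\log(1/\varepsilon))$.

The lower bound in (A.2) holds because $\lambda_i\ge m_i^{-m_i/2}$. For the upper bound, $2m_{i-1}\log m_{i-1}\le14L_{i-1}\le L_i/2$ when $i\ge2$, while $m_0$ is fixed; now use (6.2). Hence $P_\varepsilon\in U_r$ eventually.

(a) Suppose that $\sigma_q>0$ and $\lambda'<\lambda$. Comparing the multipliers in (2.2), separately for $i\le q$ and $i>q$, gives

$$\|\eta^{(q)}-\eta^{[\lambda]}\|_2\le\Delta(q,\lambda,\lambda'):=\|\eta^{[\lambda']}-\eta^{[\lambda]}\|_2+\frac{\lambda'}{\sigma_q}+\frac{\sigma_q}{\lambda}.$$

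This holds for every ordered eigenbasis. Let $U_r$ consist of the laws admitting finitely many such triples $(q_i,\lambda_i,\lambda_i')$, with $q_i\in\mathcal N$, that satisfy (6.1) and $\sum_i\Delta(q_i,\lambda_i,\lambda_i')^2<1/r$. This set is open. On it, Chebyshev's inequality gives $\pi(\max_i|\eta^{(q_i)}|>r)>1-2/r$. So divergence holds on $\bigcap_rU_r$.

Let $M$ be the number of atoms of the $X$-marginal of $P_0$. Choose $q_i\in\mathcal N$ and powers $m_i$ of $3$ successively, with

$$m_{i-1}+Mi<q_i<m_i.$$

Keep these fixed and let $\varepsilon\to0$. We claim that $\sigma_{q_i}\asymp\varepsilon^{2i-1}$ under $P_\varepsilon$.

For the upper bound, consider those $h\in\mathcal H$ that vanish on $G_{i-1}$ and satisfy $h^{(n)}(z_a)=0$ for all $n<i$ and all $a$. They form a subspace of codimension at most $m_{i-1}+Mi$, on which $\|h\|_2^2\le C\varepsilon^{2i-1}\|h\|_{\mathcal H}^2$. For the lower bound, $\|h\|_2^2\ge\operatorname{Var}_\pi h\ge\frac12\varepsilon^{2i-1}\operatorname{Var}_{\operatorname{Unif}(G_i)}h$. The last variance is a fixed quadratic form of rank $m_i-1$. The min–max principle proves the claim.

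Both $\lambda_i=\varepsilon^{2i-5/4}$ and $\lambda_i'=\varepsilon^{2i-3/4}$ eventually satisfy (A.2). Lemma A.4 gives $\|\eta^{[\lambda_i']}-\eta^{[\lambda_i]}\|_2\to0$, and the other two terms of $\Delta$ are $O(\varepsilon^{1/4})$. Hence $P_\varepsilon\in U_r$ eventually. ∎

**Theorem 6.2 (Sharp threshold).** *Let $k(x,x')=e^{-|x-x'|^2/2}$ on $[-1,1]^d$, and let $\Lambda=\{\lambda_j\}$ be a separated schedule. In either variant, the following are equivalent:*

*(i) $\mu^{[\lambda_j]}(x)\to\mu_{Y|X=x}$ a.e., for every joint law and every $\ell$ satisfying Assumption 2.1;*

*(ii) the same holds for $\mu^{(n(\lambda_j))}(x)$;*

*(iii) $\Lambda$ is thin.*

**Proof.** Lemma A.1 gives (i)⇔(ii), and Corollary 5.2(b) gives (iii)⇒(i). If $\Lambda$ is not thin, then it is thick. Place a law from Theorem 6.1(b) on a coordinate axis. By (2.1), the formula on that axis is the one-dimensional formula, so (i) fails. ∎

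**Remark 6.3.** For a generic law $\pi$ has full support, since charging a given open interval is an open and dense condition. Then $C_X$ is injective, because $\mathcal H$ contains no non-zero constant (Steinwart and Christmann, 2008, Corollary 4.44). The Gaussian kernel is characteristic, so all hypotheses of Theorem 4.4 of KSS hold. Theorem 6.1(a) therefore refutes the almost everywhere conclusion of that theorem.

## 7 Closing Remarks

Almost everywhere validity of the CME formula depends on how the limit is taken. For universal kernels, a sufficiently sparse set of regularisation levels works for all laws at once. For the Gaussian kernel, a separated schedule must have iterated-exponential sparsity. In these results centring brings no advantage.

Two questions remain open. First, we do not know whether (1.2) converges almost everywhere along the whole path $\lambda\to0$ for Matérn kernels and arbitrary laws. Our counterexample uses derivatives of unbounded order and does not apply to them. Second, Theorem 6.2 covers separated schedules. Theorems 5.1 and 6.1 do not decide every non-separated schedule that is neither thin nor thick.

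## Appendix A. Technical Results

**Lemma A.1.** *If $\lambda_j$ is non-increasing and $\lambda_{j+2}\le\lambda_j/2$ for all large $j$, then $\mu^{[\lambda_j]}-\mu^{(n(\lambda_j))}\to0$ a.e.*

**Proof.** Uniformly in $\sigma>0$,

$$\sum_j\Big|\frac{\sigma}{\sigma+\lambda_j}-1_{\{\sigma>\lambda_j\}}\Big|^2\le\sum_j\min\Big(\frac\sigma{\lambda_j},\frac{\lambda_j}\sigma\Big)^2\le C.$$

By (2.2), the squared $L^2$ norms of the differences are summable. ∎

**Lemma A.2.** *Under Assumption U, let $K$ be compact and $\rho\in(0,1]$. The functions $r_{\lambda,x}$, with $x\in K$, $\lambda\in[\rho,1]$ and $\pi$ arbitrary, form a relatively compact subset of $\mathcal H$, and hence of $C_0(\mathcal X)$.*

**Proof.** Let $B\subset\mathcal H$ be relatively compact. Its members are uniformly small near infinity, and $\varphi$ is bounded and continuous. So $\{h(y)\varphi(y):h\in B,\ y\in\mathcal X\}$ is relatively compact. Its closed convex hull is compact and contains $C_X^uh=\int h\varphi\,d\pi$ for all $h\in B$ and all $\pi$.

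By induction, for each $n$ the vectors $(I-C_X^u)^n\varphi(x)$ form a relatively compact set. Since $0\le C_X^u\le I$, the series

$$r_{\lambda,x}=\sum_{n\ge0}(1+\lambda)^{-n-1}(I-C_X^u)^n\varphi(x)$$

converges uniformly in all parameters. The claim follows. ∎

The next lemma is an example of Menshov type for algebraic orthogonal polynomials. Write $\Pi_i^\nu$ for the orthogonal projection in $L^2(\nu)$ onto the polynomials of degree less than $i$.

**Lemma A.3.** *For every $R>1$ there are a uniform distribution $\nu$ on $N$ real points and a function $\phi$ with values $\pm1$ and $\int\phi\,d\nu=0$, such that*

$$\nu\Big(\max_{1\le i\le N}|\Pi_i^\nu\phi|>R\Big)>1-1/R.$$

**Proof.** Let $A$ be a finite index set. Distinct nodes $(z_a)_{a\in A}$ and non-zero weights $(w_a)_{a\in A}$ define a flag of subspaces

$$V_n(z,w)=\{(w_aq(z_a))_a:\deg q<n\}\subseteq\mathbb R^A,\qquad0\le n\le|A|.$$

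*Splitting the nodes.* Let $v$ be a second vector of non-zero weights. Let $u^0,u^1$ be an orthonormal basis of $\mathbb R^2$ in which $u^0$ has no zero entry, and put $\omega(x)=\prod_a(x-z_a)$. On $\{0,1\}\times A$ take the weights $v_au^0_b$ and the nodes

$$z_{b,a}=z_a+s\,\frac{w_au_b^1}{v_a\,\omega'(z_a)\,u_b^0}.$$

The nodes are distinct for small $s>0$. As $s\to0$, the weighted evaluation vector of a polynomial $q$ tends to $u^0\otimes(v_aq(z_a))_a$. That of $\omega q/s$ tends to $u^1\otimes(w_aq(z_a))_a$. Taking $q=1,x,\dots,x^{|A|-1}$ in both cases gives a basis of limit vectors. So the new flag tends to the flag consisting of the spaces

$$u^0\otimes V_n(z,v),\quad\text{followed by}\quad u^0\otimes\mathbb R^A+u^1\otimes V_n(z,w).$$

*A product basis.* Let $K$ be large, and put

$$\tau=K^{-2/3},\qquad u^0=\frac{(1,\tau)}{\sqrt{1+\tau^2}},\qquad u^1=\frac{(-\tau,1)}{\sqrt{1+\tau^2}}.$$

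Start with one node and split $K$ times with $v=w$. We obtain flags arbitrarily close to that of the orthonormal basis $\mathbf e_n=u^{n_1}\otimes\cdots\otimes u^{n_K}$, $n\in\{0,1\}^K$, in lexicographic order.

Let $\mathbf 1$ denote a vector of ones, and put $\beta_n(b)=\langle\mathbf 1,u^n\rangle u^n_b$ for $n,b\in\{0,1\}$. Then

$$\beta_0(b)+\beta_1(b)=1,\qquad\beta_b(b)=\frac{1+(-1)^b\tau}{1+\tau^2},\qquad\beta_0(1)=\frac{\tau(1+\tau)}{1+\tau^2}.$$

For $y\in\{0,1\}^K$, sort the indices $n<y$ by the first digit at which they differ from $y$. This gives

$$H(y):=\sum_{n<y}\langle\mathbf 1,\mathbf e_n\rangle\,\mathbf e_n(y)=\tau(1+\tau)\sum_{j=1}^K\frac{y_j}{(1+\tau^2)^j}\prod_{i<j}\big(1+(-1)^{y_i}\tau\big).$$

For uniform $y$, the products form a martingale with mean $1$ and variance at most $(1+\tau^2)^K-1\to0$. With probability tending to $1$, they all exceed $1/2$ and $\sum_jy_j\ge K/3$. Also $(1+\tau^2)^K\le2$ for large $K$. Hence $H(y)\ge K^{1/3}/12$ with probability tending to $1$.

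*Removing the weights.* Split once more, now with $v\equiv1$, $u^0=(1,1)/\sqrt2$ and $u^1=(1,-1)/\sqrt2$. The new weights are constant, so the new flag is the polynomial flag for the uniform law $\nu$ on the $N=2^{K+1}$ nodes. Put $\phi(b,y)=(-1)^b$. For $i=2^K+\#\{n:n<y\}$, the value $\Pi_i^\nu\phi(b,y)$ is arbitrarily close to $(-1)^bH(y)$. Taking $K$ large proves the lemma. ∎

We now transfer this example to the setting of Section 6. Let $\mathsf T_m$ be the Chebyshev polynomial of degree $m$. Call a law $P_0$ *simple* if it has the following two properties.

- Its $X$-marginal has finite support $\{z_1,\dots,z_M\}\subset(-1,1)$, and $|\mathsf T_{m_0}(z_a)|=1$ for all $a$ and some power $m_0$ of $3$.
- Each $\eta_a=P_0(Y=1\mid X=z_a)$ lies in $(0,1)$.

Simple laws are dense. Given one, fix $\delta>0$ with $\eta_a\pm\delta\in(0,1)$ for all $a$, and fix $\nu,\phi,N$ as in Lemma A.3.

Let $m_0<m_1<\dots<m_N$ be powers of $3$, and let $G_i$ be the set of zeros of $\mathsf T_{m_i}$. Since $\mathsf T_{3m}=\mathsf T_3\circ\mathsf T_m$, the sets $G_i$ increase and $|\mathsf T_{m_i}(z_a)|=1$ for all $i$.

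Define a law $P_\varepsilon^{\rm cl}$ as follows. Draw $z_a$ from the marginal of $P_0$ and, independently, $t$ from $\nu$. Set $X=z_a+\varepsilon t$, and let $Y=1$ with probability $\eta_a+\delta\phi(t)$. Then put

$$P_\varepsilon\propto P_\varepsilon^{\rm cl}+\gamma\otimes\delta_{\{Y=0\}},\qquad\gamma=\sum_{i=1}^N\varepsilon^{2i-1}\operatorname{Unif}(G_i).\tag{A.1}$$

Since $\phi$ has mean zero, $P_\varepsilon\to P_0$ as $\varepsilon\to0$. The light atoms in $\gamma$ control the value of $\lambda$ at which each polynomial degree enters the fit.

**Lemma A.4.** *Let $\varepsilon\to0$ along a sequence. The numbers $m_1,\dots,m_N$ may depend on $\varepsilon$, provided that $\log m_N=o(\log(1/\varepsilon))$. Fix $i\in\{1,\dots,N\}$ and suppose that*

$$\varepsilon^{2i-1/2}\,m_i^{-m_i/2}\le\lambda_i\le\varepsilon^{2i-3/2}\,m_{i-1}^{-2m_{i-1}}.\tag{A.2}$$

*Compute $u=\eta^{[\lambda_i]}$, in either variant, for laws whose densities with respect to $P_\varepsilon$ tend uniformly to $1$. Then, for every $a$ and every $t\in\operatorname{supp}\nu$,*

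$$u(z_a+\varepsilon t)\to\eta_a+\delta\,\Pi_i^\nu\phi(t),\qquad\int u^2\,d\gamma\to0.$$

**Proof.** Constants may depend on $P_0$ and $\nu$. We use two standard facts about the Gaussian RKHS:

$$\Big\|e^{-x^2/2}\sum_na_nx^n\Big\|_{\mathcal H}^2=\sum_nn!\,a_n^2,\qquad\|g^{(m)}\|_\infty\le2^{m/2}\sqrt{m!}\,\|g\|_{\mathcal H}.$$

The first follows by expanding $e^{xx'}$. The second follows from $\partial_x^m\partial_{x'}^mk(x,x')|_{x'=x}=(2m-1)!!$.

For $u=b+g$, the objective (2.1) splits as $\mathcal M+\mathcal R$, where

$$\mathcal R=(1+o(1))\int u^2\,d\gamma+\lambda_i\|g\|_{\mathcal H}^2.$$

The term $\mathcal M$ is a quadratic function of the vector $\mathbf u=(u(z_a+\varepsilon t))_{a,t}$. Its coefficients converge to those of

$$\mathcal M_0(\mathbf u)=\text{const}+\sum_aP_0(X=z_a)\int\big(\mathbf u_{a,t}-\eta_a-\delta\phi(t)\big)^2\,d\nu(t).$$

Let $V$ be the space of vectors that are polynomials of degree less than $i$ in $t$, for each $a$. The claimed limit is the unique minimiser of $\mathcal M_0$ on $V$.

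*Every vector in $V$ is attainable with $\mathcal R\to0$.* Put $m=m_{i-1}$. For an index $a$ and $0\le n<i$, take $b=0$ and

$$g(x)=\frac{e^{-x^2/2}\,\mathsf T_m(x)}{e^{-z_a^2/2}\,\mathsf T_m(z_a)}\Big(\frac{x-z_a}\varepsilon\Big)^n\prod_{a'\ne a}\Big(\frac{x-z_{a'}}{z_a-z_{a'}}\Big)^N.$$

Since $|\mathsf T_m'|\le m^2$ on $[-1,1]$ and $m^2\varepsilon\to0$, we have $g(z_a+\varepsilon t)\to t^n$. For $a'\ne a$ we have $g(z_{a'}+\varepsilon t)=O(\varepsilon^{N-n})\to0$. The function $g$ vanishes on $G_{i-1}$ and is bounded by $C\varepsilon^{1-i}$, so $\int g^2\,d\gamma\le C\varepsilon$.

The absolute values of the coefficients of $\mathsf T_m$ sum to at most $3^m$. Therefore

$$\|g\|_{\mathcal H}^2\le C\,(m+MN)!\,9^m\varepsilon^{2-2i}\le Cm^{2m}\varepsilon^{2-2i},$$

and (A.2) gives $\lambda_i\|g\|_{\mathcal H}^2\le C\varepsilon^{1/2}$. Linear combinations of these functions cover $V$. Hence the minimal value of $\mathcal M+\mathcal R$ has upper limit at most $\min_V\mathcal M_0$.

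*The minimisers approach $V$.* Comparison with $u=0$ shows that the minimal value is at most $1$. So $\mathbf u$ is bounded, $\|g\|_{\mathcal H}\le\lambda_i^{-1/2}$, and $\|u\|_{L^2(\operatorname{Unif}G_i)}\le C\varepsilon^{1/2-i}$.

Now put $m=m_i$, so that $m>i$. Let $p$ be the Taylor polynomial of $u$ at $0$ of degree less than $m$. For $0\le n\le i$, Taylor's theorem and the lower bound in (A.2) give, on $[-1,1]$,

$$\|(u-p)^{(n)}\|_\infty\le\frac{m^n2^{m/2}}{\sqrt{m!}}\,\lambda_i^{-1/2}\le Cm^n\varepsilon^{1/4-i}.$$

The discrete orthogonality of $\mathsf T_0,\dots,\mathsf T_{m-1}$ on $G_i$ gives

$$\|p\|_\infty\le\sqrt{2m}\,\|p\|_{L^2(\operatorname{Unif}G_i)}\le C\sqrt m\,\varepsilon^{1/4-i}.$$

Markov's inequality $\|p^{(i)}\|_\infty\le m^{2i}\|p\|_\infty$ then yields

$$\varepsilon^i\|u^{(i)}\|_\infty\le Cm^{2i+1}\varepsilon^{1/4}\to0.$$

Expanding $u$ at each $z_a$ shows that $\operatorname{dist}(\mathbf u,V)\to0$.

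Together, the two parts show that every limit point of $\mathbf u$ minimises $\mathcal M_0$ on $V$, and that $\mathcal R\to0$. ∎

## Appendix B. Empirical Estimates for CMEs

Let $(X_j,Y_j)_{j\ge1}$ be independent copies of $(X,Y)$, and let $\alpha_J\in(0,1]$ be deterministic with $\alpha_J\to0$. Denote by $\widehat\mu_J$ the formula (1.2), in either variant, computed from the empirical law of the first $J$ pairs with $\lambda=\alpha_J$. The values of $\alpha_J$ form a schedule $\Lambda$.

**Theorem B.1 (Strong pointwise consistency).**

*(a) Let Assumption U hold, let $\Lambda$ be as in Theorem 5.1, and let $\alpha_J\ge J^{-1/8}$ for large $J$. For every joint law and every $\ell$ satisfying Assumption 2.1, almost surely,*

$$\widehat\mu_J(x)\to\mu_{Y|X=x}\quad\text{for a.e. }x.$$

*(b) In the setting of Section 6, let $\Lambda$ be thick, and let $\alpha_J\ge J^{-B}$ for some $B>0$ and all large $J$. For a generic joint law, almost surely,*

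$$\sup_J\|\widehat\mu_J(x)\|_{\mathcal G}=\infty\quad\text{for a.e. }x.$$

Part (a) applies, for example, when $\alpha_J$ is the least $\rho_j$ not below $J^{-1/8}$. Part (b) applies to $\alpha_J=J^{-a}$ for every $a>0$, and to $\alpha_J=1/\log(J+2)$.

**Proof.** (a) Let $W_j$ be i.i.d., centred and square-integrable in a separable Hilbert space. The partial sums of $\sum_jj^{-3/4}W_j$ form an $L^2$-bounded martingale. By Kronecker's lemma, $J^{-1}\sum_{j\le J}W_j=o(J^{-1/4})$ almost surely.

Since $k$ is bounded, this applies to the empirical versions of $\mu_X$, $\mu_Y$, $C_X^u$ and $C_{XY}^u$, with the Hilbert–Schmidt norm for the operators. The same rate follows for the centred operators. The resolvent identity gives, almost surely,

$$\sup_x\|\widehat\mu_J(x)-\mu^{[\alpha_J]}(x)\|_{\mathcal G}=o(J^{-1/4}\alpha_J^{-2})=o(1).$$

Now apply Theorem 5.1.

(b) Let $U_r$ consist of the laws for which some finite set $\mathcal J$ satisfies

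$$\mathbb P\Big(\max_{J\in\mathcal J}\|\widehat\mu_J(X)\|_{\mathcal G}>r\Big)>1-1/r,$$

where $X$ is independent of the sample. The maximum is a continuous function of $X$ and finitely many sample points, so $U_r$ is open. By Fubini's theorem the conclusion holds on $\bigcap_rU_r$.

For density, use the laws $P_\varepsilon$ and the values $\lambda_i=\alpha_{J_i}$ from the proof of Theorem 6.1(b). Eventually $P_\varepsilon$ has at most $1/\varepsilon$ atoms, each of mass at least $\varepsilon^{2N}$. Also $J_i\ge e^{L_1/B}$, which by (6.2) exceeds every fixed power of $1/\varepsilon$.

By Chebyshev's inequality, the probability that some atom has relative empirical error above $\varepsilon$ at time $J_i$ is at most $\varepsilon^{-2N-3}/J_i\to0$. Outside these events, Lemma A.4 applies to the $N$ empirical laws. It does so uniformly, because it holds for every sequence of densities tending uniformly to $1$. Hence $P_\varepsilon\in U_r$ eventually, and $U_r$ is dense. ∎
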